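\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bR}{\mathbf R}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
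\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Semistable sheaves on genus one fibrations]{Symmetric powers and semistable sheaves on arbitrary genus one fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14D20; Secondary: 14H60, 14F08, 14J27, 16E40}
\keywords{Semistable sheaves, genus one fibrations, symmetric powers, Hochschild homology, Fourier-Mukai transforms}

\begin{abstract}
Let $S\to B$ be a flat projective family of Gorenstein genus one curves with trivial dualizing sheaf, in characteristic zero. The base is arbitrary, and the fibers may be reducible, non-reduced and non-planar. We show that the $m$-th symmetric power of a Weierstrass fibration embeds in the relative Simpson space, with image the locus of semistable sheaves of rank $m$ and degree zero. The embedding is open if every fiber is reduced or is a Kodaira fiber, but not in general. For families of Kodaira fibers, and of their specialization to four concurrent lines, we obtain an isomorphism with a symmetric power in every rank and degree and for every polarization. We show that this last statement fails on every other reduced genus one curve.
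\end{abstract}

\maketitle

\section*{Introduction}

Let $r>0$ and $d$ be coprime integers. By the work of Atiyah \cite{At} and Tu \cite{Tu}, the moduli space of semistable bundles of rank $mr$ and degree $md$ on an elliptic curve is the $m$-th symmetric power of the curve. The relative form of this fact in degree zero underlies the spectral cover construction of Friedman, Morgan and Witten \cite{FMW}. For integral curves and Weierstrass fibrations it is treated in \cite{HM} and \cite[Chapter 6]{BBH}.

Less is known when the fibers are not integral. Hern\'andez Ruip\'erez, L\'opez Mart\'{\i}n, S\'anchez G\'omez and Tejero Prieto \cite{HLST} considered arbitrary genus one fibrations and found isomorphisms among their moduli spaces. They identified a space of higher rank on the cycle $E_N$ of $N$ projective lines: the component containing the bundles of rank $m$ and degree zero is $\Sym^m E_1$. Their proof uses the classification of indecomposable sheaves on $E_N$ and a reducedness theorem of Seshadri and Strickland, both of which are special to nodal curves. Lowrey \cite{Lo} described the closure of the stable locus on $E_N$ in every slope, for the polarization of degree one on each component, and suggested that the remaining spaces are symmetric powers of cycles. Sheaves of rank one on Kodaira fibers were studied in \cite{LM} and \cite{CKLR}. Yoshioka \cite{Yo} studied the two-dimensional moduli spaces of sheaves on the fibers of an elliptic surface for non-generic polarizations.

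Our first result removes every hypothesis on the curve from the theorem of \cite{HLST}, and it holds in families. For any genus one fibration $S\to B$, the closure $W$ of $\Pic^0_{S/B}$ in the Simpson space is a Weierstrass fibration. If the polarization has degree $h$, direct sum gives a closed immersion
$$
\Sym^m_B W\hookrightarrow \cM_{S/B}(mh,0)
$$
whose image is the locus of sheaves of rank $m$. It is an isomorphism onto a union of connected components if each fiber is reduced or is a Kodaira fiber (Theorem \ref{t:main0}). A double conic shows that some such condition is needed (Example \ref{e:ribbon}). On a single curve we also describe all multiranks and all stable sheaves of degree zero (Theorem \ref{t:curve0}).

It is natural to ask for the same statement in every degree and for every polarization. We answer this question for all reduced curves and all Kodaira fibers. Suppose that every fiber is a Kodaira fiber or a union of four general concurrent lines in $\bbP^3$. Then the sheaves of rank $r$ and degree $d$ are parametrized by a genus one fibration $Y\to B$, and those of rank $mr$ and degree $md$ by the scheme $\Sym^m_BY$ (Theorem \ref{t:main1}). In particular, on $E_N$ every connected component of every Simpson space is a symmetric power of a cycle, whose length we compute (Corollary \ref{c:cycles}). The only other reduced genus one curves are the unions of $N\ge5$ concurrent lines. On each of them the statement is false, since the dimension can grow quadratically with $m$ (Proposition \ref{p:wild}).

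Two cases are left incomplete. We do not classify the non-reduced curves for which the statement holds in all degrees. Also, on non-reduced Kodaira fibers, and in non-zero degree on four concurrent lines, the spaces of sheaves of non-constant rank are identified only up to nilpotents.

The paper has three parts. Section 1 gives a criterion for a moduli space to be a symmetric power. The complement of a theta divisor is a space of representations of an algebra, as in the theory of Clifford algebras of finite morphisms \cite{KL}. Its functions are therefore generated by traces, which we control by the localization sequence in Hochschild homology. No classification of sheaves is used. Section 2 verifies the criterion in degree zero. The main step is to construct central elements that play the role of the Weierstrass functions. For equations of low degree, explicit central elements of this kind were found by Haile \cite{Ha} and others; see Fisher \cite{Fi}. Section 3 treats arbitrary degree, with the help of the equivalences of Bridgeland and Maciocia \cite{BM}.

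We work over an algebraically closed field $k$ of characteristic zero, to which results quoted over $\mathbb C$ apply by the Lefschetz principle. Apart from a few spectra of local or complete rings, schemes are separated and of finite type over $k$. Points are closed unless they are called generic. We write $\Perf(V)$ for the dg category of perfect complexes on $V$, $\Perf_Z(V)$ for those supported on $Z$, and $\langle\cG\rangle$ for the thick subcategory generated by $\cG$.

\section{Traces on moduli spaces of semistable sheaves}

\subsection{Genus one curves and Simpson stability}\label{ss:prelim}

A \emph{genus one curve} is a projective Gorenstein scheme $X$ of pure dimension one with $\omega_X\simeq\cO_X$ and $h^1(\cO_X)=1$. A \emph{genus one fibration} is a flat projective morphism $p\colon S\to B$ whose fibers are genus one curves. We fix a relatively ample line bundle $H$, of degree $h$ on the fibers.

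For a closed subscheme $Z\subset X$, the dual of $H^1(\cO_Z)$ is the annihilator in $H^0(\cO_X)=k$ of the ideal of $Z$. Hence
\begin{equation}\label{e:sub}
H^1(Z,\cO_Z)=0\qquad\text{for every closed subscheme } Z\subsetneq X .
\end{equation}

A reduced genus one curve is smooth, or a cycle $E_N$ with $N\geq1$, or an elliptic $N$-fold point $L_N$ with $N\ge1$ \cite[Lemma 3.3]{Sm}. Here $L_1,L_2,L_3$ are the Kodaira curves $II$, $III$, $IV$, and for $N\ge3$ the curve $L_N$ consists of $N$ general lines through a point of $\bbP^{N-1}$. If $X$ is not reduced, then $\Pic^0(X)$ is unipotent by \eqref{e:sub}. Thus $\Pic^0(X)$ is an elliptic curve if $X$ is smooth, $\bbG_m$ if $X$ is a cycle, and $\bbG_a$ otherwise.

By a \emph{Kodaira fiber} we mean any scheme-theoretic fiber of a relatively minimal smooth projective elliptic surface with a section. This includes the non-reduced types $I_n^*$, $II^*$, $III^*$ and $IV^*$.

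Let $C_1,\dots,C_N$ be the reduced irreducible components of $X$. Let $\delta_i$ be the multiplicity of $C_i$, and put $h_i=\deg H|_{C_i}$. The \emph{class} of a coherent sheaf $\cE$ is
$$v(\cE)=(r_1,\dots,r_N;\chi(\cE)),$$
where $r_i=r_i(\cE)$ is the length of $\cE$ at the generic point of $C_i$. Its \emph{degree} is $\chi(\cE)$ and its \emph{slope} is $\chi(\cE)/\sum r_ih_i$. We say that $\cE$ has \emph{rank} $r$ if $r_i=r\delta_i$ for all $i$. By specialization of cycles, a flat limit of sheaves of rank $r$ has rank $r$, even if the curve moves. For a vector bundle $\cG$ one has
\begin{equation}\label{e:RR}
\chi(\cG\otimes\cE)=\rk(\cG)\,\chi(\cE)+\sum_i r_i(\cE)\deg(\cG|_{C_i}).
\end{equation}
It follows that the class is locally constant in flat families on a fixed curve.

As in \cite{HLST}, $\cM_{S/B}(a,d)$ denotes Simpson's moduli scheme \cite{Si} of semistable sheaves on the fibers with Hilbert polynomial $as+d$. It is projective over $B$, and its points are the polystable sheaves. In characteristic zero, good quotients commute with base change and products. So $\cM_{S/B}(a,d)$ commutes with base change, and direct sum defines morphisms between these schemes. On a single curve, $\cM_X(v)$ is the open and closed subscheme of sheaves of class $v$.

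Throughout the paper $r>0$ and $d$ are coprime, and
$$\mu=d/(rh),\qquad w=(r\delta_1,\dots,r\delta_N;d).$$
Every rational slope $\mu$ arises in this way.

\subsection{Affine open subsets of the moduli space}

A non-zero vector bundle $\cG$ on $S$ is \emph{of type $\mu$} if $\deg(\cG|_{C_i})=-\mu h_i\rk\cG$ on every component of every fiber. A sheaf $\cE$ on a fiber is \emph{$\cG$-acyclic} if $\bR\Gamma(\cG\otimes\cE)=0$.

Let $\cG$ be of type $\mu$. By \eqref{e:RR}, a $\cG$-acyclic sheaf is semistable of slope $\mu$. For the same reason, a semistable sheaf of slope $\mu$ is $\cG$-acyclic if and only if its Jordan-H\"older factors are. Hence in each moduli space $\cM$ of slope $\mu$ the $\cG$-acyclic sheaves form an open subscheme $\cM^\cG$, which corepresents their moduli functor.

\begin{lem}\label{l:theta}
Every semistable sheaf $\cE$ of slope $\mu$ on $X$ is $\cG$-acyclic for some bundle $\cG$ of type $\mu$.
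\end{lem}

\begin{proof}
Let $\cO(1)$ be a very ample power of $H$. By \cite[Theorem 7.2]{AK}, for $b\gg a\gg0$ there is a map $\cO(-b)^{u_1}\to\cO(-a)^{u_0}$, with $u_0>u_1>0$, which $\Hom(-,\cE)$ turns into an isomorphism. A general map has the same property. It is also injective at every point, because the degenerate matrices have codimension at least two. Let $\cG$ be the dual of its cokernel. Then $\cE$ is $\cG$-acyclic and $\det\cG$ is a power of $H$. So $\cG$ is of type $\mu$ by \eqref{e:RR}.
\end{proof}

Let now $B=\Spec\Lambda$. After shrinking $B$, there is a finite morphism $\pi\colon S\to\bbP^1_B$ such that $\pi^*\cO(1)$ is a power of $H$.

We use the following properties of Hochschild homology over $\Lambda$, due to Keller \cite{Ke1}, \cite[\S5]{Ke2}. It is functorial and Morita invariant, and it is additive on exact triangles of dg functors. It turns a quotient of dg categories into a long exact sequence. An endomorphism $a$ of an object has a class $[a]\in\HH_0$. For a commutative $\Lambda$-algebra $\Lambda'$ one has $\HH_0(\Perf\Lambda')=\Lambda'$, and $[a]$ is the trace of $a$.

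Write $\HH_i(V)$ for $\HH_i(\Perf V)$. By \cite[\S5]{TT}, the quotient of $\Perf(V)$ by $\Perf_Z(V)$ is $\Perf(V\setminus Z)$ up to direct summands, and $\Perf_Z(V)$ depends only on a neighborhood of $Z$. If $V$ is covered by two affine open subsets, the resulting Mayer-Vietoris sequence gives
\begin{equation}\label{e:HH}
\begin{gathered}
0\to H^1(V,\Omega^1_{V/\Lambda})\to\HH_0(V)\to H^0(V,\cO_V)\to0,\\
\HH_{-1}(V)=H^1(V,\cO_V).
\end{gathered}
\end{equation}

A flat family $\cE$ of sheaves on the fibers of $p$, parametrized by $\Spec\Lambda'$, defines a functor
$$F_\cE\colon\Perf(S)\to\Perf(\Lambda'),\qquad P\mapsto\bR\Gamma(P\otimes\cE),$$
and hence a map $\tau^\cE\colon\HH_0(S)\to\Lambda'$. Fix $\cG$ of type $\mu$ and put
$$\cQ=\Perf(S)/\langle\cG\rangle,\qquad P_0=\cG\otimes\pi^*\cO(1),\qquad A=\End_\cQ(P_0).$$
If the members of $\cE$ are $\cG$-acyclic, then $F_\cE$ factors through $\cQ$. So $\tau^\cE$ is defined on $\HH_0(\cQ)$, and $A$ acts on $U(\cE)=F_\cE(P_0)$. These constructions commute with base change. Each $\alpha\in\HH_0(\cQ)$ therefore defines a regular function $\tau(\alpha)$ on $\cM^\cG$. For $a\in A$ we write $\tau(a)=\tau([a])$; this is the function $\cE\mapsto\tr(a\mid U(\cE))$.

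\begin{lem}\label{l:chart}
The complex $U(\cE)$ is a projective module placed in degree zero. The scheme $\cM^\cG$ is affine, and its ring is generated over $\Lambda$ by the functions $\tau(a)$ with $a\in A$. If $\Lambda=k$, non-isomorphic stable $\cG$-acyclic sheaves give non-isomorphic simple $A$-modules.
\end{lem}

\begin{proof}
Put $\cA=\pi_*\mathcal End(P_0)$. By Morita equivalence, $\cE\mapsto\pi_*(P_0\otimes\cE)$ identifies sheaves on $S$ with $\cA$-modules. A sheaf $\cK$ on $\bbP^1$ satisfies $\bR\Gamma(\cK(-1))=0$ if and only if it is a trivial bundle. Thus flat $\cG$-acyclic families correspond to $\cA$-module structures on sheaves $U\otimes\cO_{\bbP^1}$ with $U$ projective, and $U=U(\cE)$.

By Serre duality, an $\cO$-linear map $\cA\to\End(U)\otimes\cO_{\bbP^1}$ is the same as a $\Lambda$-linear map $\rho\colon H^1(\cA(-2))\to\End(U)$. Being an algebra homomorphism is a closed condition. Choose generators $\xi_1,\dots,\xi_l$ of $H^1(\cA(-2))$. Then $\cM^\cG$ is the affine quotient, by simultaneous conjugation, of a closed subscheme $\Rep$ of the space of tuples of matrices $(\rho(\xi_1),\dots,\rho(\xi_l))$. By Procesi's theorem \cite{Pr} and the exactness of taking invariants, its ring is generated by traces of words in the $\rho(\xi_i)$.

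Now $H^1(\cA(-2))=\Hom(P_0,P_0\otimes\pi^*\cO(-2)[1])$. The Euler sequence
$$0\to P_0\otimes\pi^*\cO(-2)\to\cG^{\oplus2}\to P_0\to0$$
identifies $P_0\otimes\pi^*\cO(-2)[1]$ with $P_0$ in $\cQ$. So $\xi_i$ gives an element of $A$. It acts on $U$ by the map $H^0(U\otimes\cO)\to H^1(U\otimes\cO(-2))=U$, which is $\pm\rho(\xi_i)$. This proves the second assertion. The third follows because invariant subspaces and intertwiners of the $\rho(\xi_i)$ give $\cG$-acyclic subsheaves and morphisms of sheaves.
\end{proof}

The classes that come from $S$ itself carry little information.

\begin{lem}\label{l:const}
Let $\alpha\in\HH_0(S)$.
\begin{enumerate}
\item If $\cE$ is a family of line bundles of degree zero, then $\tau^\cE(\alpha)$ is the image of $\tau^{\cO_S}(\alpha)\in\Lambda$.
\item If $S=X$ is a curve over $k$ and $\cE$ is a sheaf on it, then $\tau^\cE(\alpha)$ depends only on $v(\cE)$.
\item If moreover $X$ is reduced or is a Kodaira fiber, and $\cE$ is a flat family of pure one-dimensional sheaves, then $\tau^\cE(\alpha)$ is locally equal to a constant in $k$.
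\end{enumerate}
\end{lem}

\begin{proof}
Let $D\subset S$ be the preimage under $\pi$ of a point of $\bbP^1_k$. Then $S\setminus D$ is affine, and $H^0(\cO_S)=\Lambda$. By \eqref{e:HH} and localization, $\alpha=c[\cO_S]+\beta$, where $c\in\Lambda$ and $\beta$ comes from $\Perf_D(S)$. The first term contributes $c\,\chi(\cE)$. The function $\tau^\cE(\beta)$ depends only on the restriction of $\cE$ to a neighborhood of $D$.

In (1), the family is trivial near $D$, locally on its base, because $D$ is finite over $B$. In (2), filter $\cE$ by sheaves on the $C_i$ and take $D$ general. The factors are then free on the $C_i$ near $D$, and we conclude by additivity. In (3), for $X$ reduced, take $D$ in the smooth locus, where $\cE$ is locally free.

It remains to treat a non-reduced Kodaira fiber $X$. Let $\Sigma$ be an elliptic surface containing it, restricted to an affine open subset of the base over which the other fibers are irreducible. Suppose that the section meets $X$ at the point $x\in C_1$, and let $\Sigma^\circ$ be the complement of the section. Then $\Sigma^\circ$ is the minimal resolution of an affine surface with one rational double point, and $C_2,\dots,C_N$ are the exceptional curves. For such a resolution, $H^1$ of the tangent sheaf has dimension $N-1$ \cite[\S1]{BW}. The canonical bundle is trivial near $X$, so $H^1(\Sigma^\circ,\Omega^1)$ has dimension $N-1$ as well.

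By \eqref{e:HH}, the classes $[\cO(C_i)]-[\cO]$ with $i\ge2$ lie in $H^1(\Sigma^\circ,\Omega^1)$. They are independent, as one sees by restricting them to the $C_j$ and taking Euler characteristics. So they form a basis. The restriction map to $H^1(X\setminus x,\Omega_X^1)$ is surjective, because $H^2$ vanishes on $\Sigma^\circ$. It follows from \eqref{e:HH} and localization that $\alpha$ is a linear combination of classes of line bundles and of a class from $\Perf_x(X)$. The former contribute Euler characteristics. The latter contributes a constant, because $x$ is a smooth point.
\end{proof}

\subsection{A criterion for being a symmetric power}

Let $X$ be a genus one curve and $Y\subset\cM_X(w)$ a non-empty closed subscheme. We denote by $\cF_y$ the polystable sheaf corresponding to $y\in Y$. For $\cG$ of type $\mu$, write $Y\cap\cM_X(w)^\cG=\Spec R$, and let $\bar\tau(a)\in R$ be the restriction of $\tau(a)$.

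\begin{defin}
The bundle $\cG$ is \emph{adapted} to $Y$ if $R\neq0$ and the following conditions hold.
\begin{enumerate}
\item[(A1)] For every $f\in R$ there is a central element $z\in A$ such that $\bar\tau(za)=f\,\bar\tau(a)$ for all $a\in A$.
\item[(A2)] If $\bar\tau(a)=0$, then $[a]\in\HH_0(\cQ)$ comes from $\HH_0(X)$.
\end{enumerate}
\end{defin}

Suppose that $\cG$ is adapted, and put $n=\bar\tau(1)=\dim U(\cF_y)$. The elements $z$ occurring in (A1) form a central subalgebra $\cZ\subset A$. The map $z\mapsto\bar z=\bar\tau(z)/n$ is a surjective homomorphism $\cZ\to R$. In particular $\bar\tau\colon A\to R$ is surjective.

\begin{lem}\label{l:relation}
Let $\cG$ be adapted to $Y$.
\begin{enumerate}
\item For distinct points $y$ of $\Spec R$, the sheaves $\cF_y$ have no stable summand in common.
\item If $\cE$ and $\cE'$ are polystable, $\cG$-acyclic and of the same class, then
$$\cE-\cE'=\sum_{y\in\Spec R} a_y\cF_y,\qquad a_y\in\bbQ,$$
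in the $\bbQ$-vector space with basis the stable sheaves.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $z\in\cZ$ and all $a\in A$, the element $(z-\bar z(y))a$ has trace zero on the semisimple module $U(\cF_y)$. Hence $z$ acts on this module by the scalar $\bar z(y)$. These scalars determine $y$.

(2) By (A2) and Lemma \ref{l:const}(2), there is a linear form $\ell$ on $R$ such that
$$\tr(a\mid U(\cE))-\tr(a\mid U(\cE'))=\ell(\bar\tau(a)).$$
On $\cZ$ the left-hand side is an integral combination of algebra homomorphisms $\cZ\to k$, and it vanishes on the ideal $\ker(\cZ\to R)$. By linear independence of characters, each homomorphism with a non-zero coefficient vanishes on that ideal. Thus $\ell(f)=\sum a_yf(y)$ with $a_y\in\bbQ$. The displayed difference is then $\sum a_y\tr(a\mid U(\cF_y))$ for every $a\in A$. We conclude by Lemma \ref{l:chart} and the independence of the characters of simple modules.
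\end{proof}

\begin{thm}\label{t:criterion}
Assume that every semistable sheaf of slope $\mu$ is $\cG$-acyclic for some $\cG$ adapted to $Y$. Assume also that at most one of the $\cF_y$ is of the form $\cF^{\oplus j}$ with $j\ge2$.

Let $v$ be the class of a semistable sheaf of slope $\mu$. Write $v=mw+v(\cN)$, where $\cN$ is zero or polystable of slope $\mu$, and $m\geq0$ is as large as possible. Then
$$\sigma\colon\Sym^mY\to\cM_X(v),\qquad y_1+\dots+y_m\mapsto\cN\oplus\cF_{y_1}\oplus\dots\oplus\cF_{y_m},$$
is a bijective closed immersion.

Suppose in addition that $X$ is reduced or is a Kodaira fiber, and that every $\cF_y$ has a stable summand of multiplicity one which does not occur in $\cN$. Then $\sigma$ is an isomorphism.
\end{thm}

\begin{proof}
The open sets $\cM_X(v)^\cG$, with $\cG$ adapted and $\cN$ being $\cG$-acyclic, cover $\cM_X(v)$. We fix one of them. Its preimage is the spectrum of $R_m=(R^{\otimes m})^{\mathfrak S_m}$.

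\smallskip
\emph{Closed immersion.} In characteristic zero, $R_m$ is generated by the power sums $\mathsf p(f)=\sum_if(y_i)$. More precisely, the symmetrization of $f_1\otimes\dots\otimes f_m$ is a linear combination of the products
\begin{equation}\label{e:power}
\prod_{I}\mathsf p\Big(\prod_{i\in I}f_i\Big),
\end{equation}
where $I$ runs through the blocks of a partition of $\{1,\dots,m\}$. Now $\sigma^*\tau(a)=\mathsf p(\bar\tau(a))+\tr(a\mid U(\cN))$, and $\bar\tau$ is surjective. So $\sigma^*$ is surjective.

\smallskip
\emph{Surjectivity.} Let $\cE$ be a point of $\cM_X(v)^\cG$. Lemma \ref{l:relation}(2) gives $\cE=\cN+\sum b_y\cF_y$, with $b_y\in\bbQ$ and $\sum b_y=m$. By Lemma \ref{l:relation}(1), each $b_y\cF_y$ has integer coefficients. By our second assumption, all but one of the $b_y$ are integers, and hence all of them are. If $b_y<0$, then $\cF_y$ is a summand of $\cN$, which contradicts the maximality of $m$. So $\cE$ lies in the image of $\sigma$.

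\smallskip
\emph{Isomorphism.} Assume the additional hypotheses. If $\bar\tau(a)=0$, then $\tau(a)$ is locally constant on $\cM_X(v)^\cG$, by (A2) and Lemma \ref{l:const}(3). Since $\sigma$ is surjective, its value is $\tr(a\mid U(\cN))$. Thus there is a linear map $T$ from $R$ to the ring of $\cM_X(v)^\cG$ such that
$$T(\bar\tau(a))=\tau(a)-\tr(a\mid U(\cN)).$$
Its image generates that ring, and $\sigma^*T(f)=\mathsf p(f)$. We must show that every polynomial relation among the $\mathsf p(f)$ holds among the $T(f)$.

This can be tested on the Artinian local subschemes of $\Rep$. So let $\cE$ be a family over an Artinian local $k$-algebra $\Lambda'$, and regard $T$ as a map $R\to\Lambda'$. Let $\mathfrak a\subset R$ be the image of the annihilator in $\cZ$ of $U(\cE)\oplus U(\cN)$. It is an ideal of finite codimension, and $T(\mathfrak a)=0$.

Choose a finite set $\Xi\subset\Spec R$ containing the zeros of $\mathfrak a$, such that the closed fiber of $\cE$ is $S$-equivalent to $\cN\oplus\bigoplus_{y\in\Xi}\cF_y^{\oplus b_y}$. Let $I\subset A$ be the annihilator of $U(\cN)\oplus\bigoplus_{y\in\Xi}U(\cF_y)$. Then $A/I$ is a product of matrix algebras. By hypothesis and Lemma \ref{l:relation}(1), it contains an idempotent which kills $U(\cN)$ and has rank one on $U(\cF_y)$ for each $y\in\Xi$.

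Some power $I^c$ kills $U(\cE)$. We may assume that it also kills the universal module over the preimage of $\Spec R/\mathfrak a\subset\cM_X(w)^\cG$ in the corresponding scheme $\Rep$. Indeed, this preimage is of finite type, and $I^n$ acts as zero at each of its points. Lift the idempotent to an element $e\in A$ which is idempotent modulo $I^c$. Then $e$ is a projector of rank one on that universal module, so $\bar\tau(e)\equiv1\bmod\mathfrak a$. Moreover $eU(\cE)$ is a free $\Lambda'$-module of rank $m$. For $z\in\cZ$ we obtain
$$\tr(z\mid eU(\cE))=T(\bar\tau(ze))=T(\bar z\,\bar\tau(e))=T(\bar z).$$

We finish with the usual determinant construction (compare \cite{Va}). The algebra $(\cZ^{\otimes m})^{\mathfrak S_m}$ acts on the invertible module $\bigwedge^m eU(\cE)$. This gives a homomorphism $(\cZ^{\otimes m})^{\mathfrak S_m}\to\Lambda'$ which sends $\mathsf p(z)$ to $T(\bar z)$. By \eqref{e:power}, the kernel of $(\cZ^{\otimes m})^{\mathfrak S_m}\to R_m$ is generated by the $\mathsf p(z)$ with $\bar z=0$. So the homomorphism factors through $R_m$ and sends $\mathsf p(f)$ to $T(f)$, as required.
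\end{proof}

To pass to fibrations we only need flatness.

\begin{lem}\label{l:family}
Let $Y\subset\cM_{S/B}(rh,d)$ be a closed subscheme, flat over $B$. Suppose that direct sum gives a bijective closed immersion $\Sym^mY_b\to\cM_{S_b}(mw)$ for every point $b\in B$. Then $\Sym^m_BY\to\cM_{S/B}(mrh,md)$ is a closed immersion, and its image is the set of sheaves of rank $mr$. If the maps on the fibers are isomorphisms, it is also an open immersion.
\end{lem}

\begin{proof}
The scheme $\Sym^m_BY$ is proper and flat over $B$, and it commutes with base change. A proper morphism which is a closed immersion on each fiber is a closed immersion. By flatness, its ideal restricts on each fiber to the ideal of $\Sym^mY_b$. In the last case, Nakayama's lemma shows that the ideal vanishes near the image.
\end{proof}

\section{Moduli spaces of degree zero sheaves}

In this section $p\colon S\to B$ is any genus one fibration and $(r,d)=(1,0)$. Semistability is then independent of $H$.

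A non-zero proper ideal $\mathcal I$ of a genus one curve has $H^0(\mathcal I)=0$ and $H^1(\mathcal I)=\Hom(\mathcal I,\cO)^*\neq0$. Hence every line bundle of degree zero on all components is stable. These line bundles form an open subscheme $J=\Pic^0_{S/B}$ of $\cM_{S/B}(h,0)$. It is a smooth group scheme with connected fibers of dimension one. We define $W$ to be the scheme-theoretic closure of $J$ in $\cM_{S/B}(h,0)$.

\subsection{Polar parts of traces}

We work over a small affine $B=\Spec\Lambda$. We may assume that $\omega_{S/B}$ is trivial and that $H^1(\cO_S)$ is free, with generator $\eta$. Take $\cG=\cO_S$. A semistable sheaf with Hilbert polynomial $hs$ and a non-zero section is the structure sheaf of its fiber. So $\cM_{S/B}(h,0)^\cG$ is the complement of the zero section of $J$. By Lemma \ref{l:chart}, the complement of the zero section in $W$ is $\Spec R$, where $R\subset\cO(J\setminus0)$ is generated by the restrictions $\bar\tau(a)$ of the traces.

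Represent $\eta$ by a cocycle on a cover by two affine open sets. For a nilpotent element $u$ of a $\Lambda$-algebra, let $\cL_u$ be the line bundle with transition function $\exp(u\eta)$. Then $\cL_u\otimes\cL_{u'}=\cL_{u+u'}$. Grothendieck's existence theorem gives a line bundle $\cL_t$ over $\Lambda[[t]]$. It identifies $\Lambda[[t]]$ with the completion of $J$ along the zero section. Moreover
\begin{equation}\label{e:cohL}
\bR\Gamma(\cL_t)\simeq\big[\Lambda[[t]]\xrightarrow{\ t\ }\Lambda[[t]]\big]\simeq\Lambda[-1].
\end{equation}
Indeed, modulo $t$ this complex is $\Lambda\oplus\Lambda[-1]$, and the linear term of its differential is cup product with $\eta$.

Let $\partial\colon\HH_0(\cQ)\to\Pi=\Lambda((t))/\Lambda[[t]]$ send $\alpha$ to the polar part of $\bar\tau(\alpha)$ along the zero section.

\begin{lem}\label{l:polar}
The kernel of $\partial$ is the image of $\HH_0(S)$, and its cokernel is isomorphic to $\Lambda$.
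\end{lem}

\begin{proof}
By \eqref{e:cohL}, the functor $F_{\cL_t}$ sends $\cO_S$ to a generator of $\Perf_{t=0}(\Lambda[[t]])$. The derived endomorphisms of both objects are $\Lambda\oplus\Lambda[-1]$. The class $\eta$ is the self-extension of $\cO_S$ given by $\cL_u$ with $u^2=0$. Up to shift, its image is
$$\Lambda[u][[t]]/(u^2,t+u)=\Lambda[t]/(t^2),$$
which generates $\Ext^1(\Lambda,\Lambda)$. Hence $F_{\cL_t}$ restricts to an equivalence $\langle\cO_S\rangle\simeq\Perf_{t=0}(\Lambda[[t]])$.

Compare the localization sequences of $\Perf(S)\to\cQ$ and $\Perf\Lambda[[t]]\to\Perf\Lambda((t))$. We find that $\HH_{-1}\langle\cO_S\rangle=\Pi$, and that the sequence
$$\HH_0(S)\to\HH_0(\cQ)\xrightarrow{\ \partial\ }\Pi\to\HH_{-1}(S)=H^1(\cO_S)$$
is exact. The last map is surjective, since it sends the class of $\eta\colon\cO_S\to\cO_S[1]$ to $\pm\eta$.
\end{proof}

\subsection{Central elements}

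The next lemma produces a function for each pole order other than one. The kernels used in its proof are thickenings of the kernel of the spherical twist by $\cO_S$ \cite{ST}, which is the transform used in \cite{HLST}.

\begin{lem}\label{l:central}
For every $j\ge2$ there are a central element $z_j\in A$ and a function $f_j\in\cO(J\setminus0)$ with the following properties. The element $z_j$ acts by $f_j$ on $U(\cL)$, for every family $\cL$ of line bundles in $J\setminus0$. The expansion of $t^jf_j$ is a unit of $\Lambda[[t]]$.
\end{lem}

\begin{proof}
For $j\geq1$ put $\Lambda_j=\Lambda[u]/(u^j)$. Let $\cP_j$ be the direct image on $S\times_BS$ of the line bundle $\cL_u\boxtimes\cL_{-u}$ over $\Lambda_j$. It is an iterated extension of $j$ copies of $\cO$, and its restriction to the diagonal is $\cO_\Delta\otimes\Lambda_j$. Let $\ev\colon\cP_j\to\cO_\Delta$ be restriction followed by the coefficient of $u^{j-1}$. Complete it to a triangle
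$$\cP_j\xrightarrow{\ \ev\ }\cO_\Delta\xrightarrow{\ \iota\ }\cT_j\to\cP_j[1].$$

For a kernel $\cK$ we write
$$\Phi_\cK(P)=\bR\pr_{2*}(\pr_1^*P\otimes\cK),\qquad \Psi_\cK(\cL)=\bR\pr_{1*}(\cK\otimes\pr_2^*\cL).$$
Then $F_\cL(\Phi_\cK P)=F_{\Psi_\cK\cL}(P)$. By \eqref{e:cohL}, applied to $\cL_{t-u}$,
\begin{equation}\label{e:PsiP}
\Psi_{\cP_j}(\cL_t)\simeq(\cL_t/t^j\cL_t)[-1],
\end{equation}
and $u$ acts on this object as $t$.

Since $\omega_{S/B}$ is trivial, duality for $\pr_2$ gives $\bR\mathcal Hom(\cO_\Delta,\cO)\simeq\cO_\Delta[-1]$. Therefore
$$\Hom(\cO_\Delta,\cP_j[1])=H^0(\cP_j|_\Delta)=\Lambda_j.$$
Let $s_j\colon\cO_\Delta\to\cP_j[1]$ correspond to $1$.

\smallskip
\emph{Lifting $s_j$.} Let $j\ge2$. The obstruction to lifting $s_j$ to $\cT_j$ is the class $o=\ev[1]\circ s_j\in\Ext^1(\cO_\Delta,\cO_\Delta)$. Locally, $\ev$ factors through a map $\cP_j\to\cO$. This map kills the local class of $s_j$, because the coefficient of $u^{j-1}$ in $1$ is zero. So $o$ is locally trivial, that is, $o\in H^1(\cO_S)$.

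On a line bundle $\cL$, the natural transformation defined by $o$ is $o\cdot\mathrm{id}\colon\cL\to\cL[1]$. It factors through $\Psi_{\cP_j}(\cL)[1]$. For $\cL_t$ over $\Lambda((t))$, this object is zero by \eqref{e:PsiP}. Thus $o$ vanishes in $H^1(\cO_S)\otimes\Lambda((t))$, and so $o=0$. Choose a lift $\zeta\colon\cO_\Delta\to\cT_j$ of $s_j$.

\smallskip
\emph{The element $z_j$.} The functor $\Phi_{\cP_j}$ maps $\Perf(S)$ into $\langle\cO_S\rangle$. Hence $\iota\colon P\to\Phi_{\cT_j}P$ is invertible in $\cQ$ for every $P$. The endomorphisms $\iota^{-1}\zeta$ commute with all morphisms of $\Perf(S)$, and therefore with all morphisms of $\cQ$. Their value on $P_0$ is a central element $z_j\in A$.

If $\cL$ is a family in $J\setminus0$, then $z_j$ acts on $U(\cL)$ through the endomorphism
$$\cL\xrightarrow{\ \zeta\ }\Psi_{\cT_j}\cL\xrightarrow{\ \iota^{-1}\ }\cL.$$
This endomorphism is a scalar and commutes with base change. It defines $f_j$.

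\smallskip
\emph{The pole of $f_j$.} By \eqref{e:PsiP} there is an extension
$$0\to\cL_t\xrightarrow{\ \iota\ }\Psi_{\cT_j}\cL_t\to\cL_t/t^j\cL_t\to0.$$
Its class is an element $\gamma_j$ of $\Ext^1(\cL_t/t^j\cL_t,\cL_t)=\Lambda[t]/(t^j)$, where $1$ corresponds to the extension $t^{-j}\cL_t$. The map $\cL_t\to\cL_t/t^j\cL_t$ induced by $s_j$ is multiplication by some $\beta_j\in\Lambda[t]/(t^j)$. If $\gamma_j$ and $\beta_j$ are units, then $\Psi_{\cT_j}\cL_t\simeq t^{-j}\cL_t$ and $t^jf_j$ is a unit.

The inclusion $u^{j-1}\colon\cP_1\to\cP_j$ is compatible with $\ev$, and the projection $\cP_j\to\cP_1$ sends $s_j$ to $s_1$. So $\gamma_j$ and $\beta_j$ reduce modulo $t$ to $\gamma_1$ and $\beta_1$, and we may take $j=1$.

In that case $\ev$ induces the evaluation map $\bR\Gamma(\cL_t)\otimes\cO\to\cL_t$. It is surjective on $H^1$, and $H^1(\cL_t)=\Lambda$. So $\gamma_1$ is a unit. On the other hand, $\bR\pr_{2*}(s_1)$ is split injective, a left inverse being the trace map of duality. Since $\bR\Gamma(\Psi_\cK\cL_t)=\bR\Gamma(\cL_t\otimes\bR\pr_{2*}\cK)$, the map $H^1(\cL_t)\to H^1(\cL_t/t\cL_t)$ induced by $s_1$ is split injective. So $\beta_1$ is a unit.
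\end{proof}

\subsection{The Weierstrass model and its symmetric powers}

\begin{prop}\label{p:W}
The morphism $W\to B$ is a Weierstrass fibration: it is flat and projective, its fibers are integral of arithmetic genus one, and it has a section in its smooth locus. The fiber $W_b$ is the closure of $J_b$, and $J$ is the smooth locus of $W\to B$. The curve $W_b$ is smooth if $S_b$ is smooth, nodal if $S_b$ is a cycle, and cuspidal otherwise.
\end{prop}

\begin{proof}
Let $R'=\Lambda\oplus\bigoplus_{j\ge2}\Lambda f_j$, and let $n$ be the rank of $U(\cL)$. Since $\bar\tau(z_j)=nf_j$, every element of $R'$ is a trace. The quotient of $\Pi$ by the polar parts of $R'$ is free on $t^{-1}$. It surjects onto the cokernel of $\partial$, which is free of rank one by Lemma \ref{l:polar}. This surjection must be an isomorphism.

Hence every $\alpha\in\HH_0(\cQ)$ is the sum of a $\Lambda$-linear combination of the $[z_j]$ and of a class in $\ker\partial$. By Lemmas \ref{l:polar} and \ref{l:const}(1), the latter has trace in $\Lambda$. So $R'$ is exactly the set of traces. It is a ring, because $\bar\tau(z_iz_j)=nf_if_j$. Therefore
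\begin{equation}\label{e:R}
R=\Lambda\oplus\bigoplus_{j\ge2}\Lambda f_j .
\end{equation}

In particular $W=J\cup\Spec R$ is flat over $B$. For $b\in B$, the ring $R\otimes k(b)$ embeds in $k((t))$, and every non-negative pole order occurs in it except $1$. So $W_b$ is integral of arithmetic genus one, and $J_b$ is an open subset of its smooth locus.

If $J_b$ is an elliptic curve, then $W_b=J_b$. If $J_b=\bbG_a$, the normalization $\bbP^1$ of $W_b$ has a single point outside $J_b$. Hence $W_b$ is cuspidal with smooth locus $J_b$. If $J_b=\bbG_m$, then $S_b$ is a cycle. In that case the closure of $J_b$ is the nodal cubic by \cite{LM}; see also \cite[\S2]{HLST}.
\end{proof}

If $X$ is singular, all the $C_i$ are rational. Let $\cK_i$ be the direct image of $\cO_{\bbP^1}(-1)$ under the normalization of $C_i$. It is stable of degree zero.

\begin{thm}\label{t:curve0}
Let $X$ be any genus one curve. The stable sheaves of degree zero on $X$ are the line bundles in $\Pic^0(X)$ and, if $X$ is singular, the sheaves $\cK_i$.

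Let $v=(r_1,\dots,r_N;0)$ with $r_i\ge0$, and put $m=\min_i\lfloor r_i/\delta_i\rfloor$. Then
$$\cM_X(v)_{\mathrm{red}}\simeq\Sym^mW .$$
The scheme $\cM_X(v)$ is reduced if $X$ is reduced. It is also reduced if $X$ is a Kodaira fiber and $v=mw$.
\end{thm}

\begin{proof}
The bundle $\cO_X$ is adapted to $W$. Indeed, (A1) follows from \eqref{e:R} and Lemma \ref{l:central}, and (A2) follows from Lemma \ref{l:polar}. Tensoring by $\cL\in J$ preserves $W$, so $\cL^{-1}$ is adapted as well. A semistable sheaf of degree zero is $\cL^{-1}$-acyclic whenever $\cL$ is not one of its Jordan-H\"older factors. Finally, $W\setminus J$ has at most one point.

So Theorem \ref{t:criterion} applies. We take $\cN=0$ if $X$ is smooth, and $\cN=\bigoplus\cK_i^{\oplus(r_i-m\delta_i)}$ otherwise. Since $\Sym^mW$ is reduced, it is isomorphic to $\cM_X(v)_{\mathrm{red}}$. The case $v=w$ shows that the singular point of $W$ is $\bigoplus\cK_i^{\oplus\delta_i}$. The list of stable sheaves now follows from the surjectivity of $\sigma$.

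In each of the last two cases of the statement there is an index $i$ with $\delta_i=1$ and $r_i=m$. Thus the additional hypotheses of Theorem \ref{t:criterion} hold.
\end{proof}

Proposition \ref{p:W}, Theorem \ref{t:curve0} and Lemma \ref{l:family} together give the main result in degree zero.

\begin{thm}\label{t:main0}
Let $S\to B$ be any genus one fibration and let $m\geq1$. Direct sum defines a closed immersion
$$\Sym^m_BW\hookrightarrow\cM_{S/B}(mh,0),$$
whose image is the set of polystable sheaves of rank $m$ and degree zero. If each fiber of $S\to B$ is reduced or is a Kodaira fiber, it is an isomorphism onto an open and closed subscheme. \qed
\end{thm}

For $B=\Spec k$ and $S=E_N$ this is the theorem of \cite{HLST}. The last assertion does not hold for arbitrary fibers.

\begin{exe}\label{e:ribbon}
Let $X$ be the curve $y^2=0$ in the total space of $\cO_{\bbP^1}(2)$. It is a genus one curve, isomorphic to a double conic on a quadric cone. An $\cO_X$-acyclic sheaf of rank $m$ is $\cO_{\bbP^1}(-1)^{\oplus2m}$, with $y$ acting by a matrix $ax_0^2+bx_0x_1+cx_1^2$ of square zero. The function $\tr a$ vanishes at every point of $\cM_X(mw)^{\cO_X}$. It takes the value $\varepsilon$ on the family $a=\operatorname{diag}(\varepsilon,0,\dots,0)$, $b=c=0$ over $k[\varepsilon]/(\varepsilon^2)$. So $\cM_X(mw)$ is non-reduced for every $m\ge1$.

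In a fibration the image of $\Sym^m_BW$ need not even be open as a set. On the curves $y^2=s^2x_0^2x_1^2$, let $y$ act on $\cO_{\bbP^1}(-1)^{\oplus2m}$ by the scalar $sx_0x_1$. This flat family has class $(2m,0;0)$ on $E_2$ for $s\ne0$, and it has rank $m$ for $s=0$.
\end{exe}

\section{Moduli spaces of sheaves of arbitrary degree}

We return to arbitrary coprime $r$ and $d$. Twisting by $H$ replaces $d$ by $d+rh$, so we may assume that $d>0$.

\subsection{Fibers of smooth surfaces and threefolds}\label{ss:smooth}

In this subsection $X$ is a fiber of a genus one fibration $\Sigma\to B$ with a section, where $\Sigma$ and $B$ are smooth projective varieties and $\dim\Sigma\le3$. We assume that a multiple of $H$ is numerically the restriction of an ample class on $\Sigma$. Since the section meets $X$ at a smooth point, some $\delta_i$ equals $1$. Hence the class $w$ is primitive.

We use the following result of Bridgeland and Maciocia (\cite[Theorem 1.2 and the paragraph after it]{BM}, completed in \cite{BI}). Let $\Sigma'$ be a projective irreducible component of the relative moduli space of stable sheaves. Suppose that it carries a universal sheaf, has the same dimension as $\Sigma$, and maps onto $B$. Then $\Sigma'$ is smooth and flat over $B$, and the universal sheaf is the kernel of an equivalence between the derived categories of $\Sigma$ and $\Sigma'$.

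\begin{lem}\label{l:partner}
There are a genus one curve $X'$ and a flat family $\cV$ of $H$-semistable sheaves of class $w$ on $X$, parametrized by $X'$, such that the functor
$$F_\cV\colon\Perf(X)\to\Perf(X'),\qquad P\mapsto\bR\pr_{2*}(\pr_1^*P\otimes\cV),$$
is an equivalence.
\end{lem}

\begin{proof}
We may assume that $H$ is ample on $\Sigma$. Let $H'$ be a general rational class close to $H$. Consider a subsheaf $\cF$ of a sheaf of rank $r$ and degree $d$ on a fiber. Its cycle has one of finitely many numerical classes $c$ on $\Sigma$. Since $\chi(\cF)$ is an integer, $H'$-semistability implies $H$-semistability for such sheaves.

If $\cF$ has the same $H'$-slope as the ambient sheaf, then $dc=r\chi(\cF)[X]$, because $H'$ is general. Intersecting with the section shows that $c$ is an integral multiple of $r[X]$. Hence no sheaf of rank $r$ and degree $d$ is strictly $H'$-semistable.

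Let $\Sigma'$ be the closure, in the moduli space for $H'$, of the stable bundles of rank $r$ and degree $d$ on the smooth fibers. Its points are sheaves of rank $r$, so they are stable. Twisting by the section changes their Euler characteristic from $d$ to $d+r$. These numbers are coprime, so there is a universal sheaf \cite[Theorem 4.6.5]{HL}.

By the result quoted above, this sheaf defines an equivalence, in either direction. The equivalence restricts to the fibers \cite[Proposition 2.15]{HLS} and preserves perfect complexes. Let $X'$ be the fiber of $\Sigma'$ corresponding to $X$. It is a Gorenstein curve. Comparing Serre functors gives $\omega_{X'}\simeq\cO_{X'}$. Comparing Hochschild cohomology in degree zero gives $H^0(\cO_{X'})=k$.
\end{proof}

Let $\nu\colon X'\to\cM_X(w)$ be the morphism defined by $\cV$, and let $Y$ be its scheme-theoretic image.

\begin{prop}\label{p:Y}
The scheme $Y$ is a genus one curve, and $\bR\nu_*\cO_{X'}=\cO_Y$. It satisfies the first two assumptions of Theorem \ref{t:criterion}. In particular, every non-empty space $\cM_X(v)$ of slope $\mu$ admits a bijective closed immersion $\Sym^mY\to\cM_X(v)$.
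\end{prop}

\begin{proof}
Let $\cE$ be semistable of slope $\mu$, and choose a point $x_i$ on each component of $X'$. Take $\cG$ as in Lemma \ref{l:theta} for the sheaf $\cE\oplus\bigoplus\cV_{x_i}$. The support $Z$ of $F_\cV(\cG)$ is the complement of $\nu^{-1}(\cM_X(w)^\cG)$. It is finite and non-empty, so it has an affine neighborhood $V$.

Over a noetherian ring, a perfect complex generates all perfect complexes supported on its support \cite[Theorem 1.5]{Ne}. Hence $F_\cV\langle\cG\rangle=\Perf_Z(X')$, and $\cQ$ is equivalent to $\Perf(X'\setminus Z)$ up to direct summands.

It follows that $A$ is the endomorphism algebra of the vector bundle $U(\cV)$ on $X'\setminus Z$, and that $\bar\tau$ is the ordinary trace. The scalar endomorphisms show that $R=H^0(X'\setminus Z,\cO)$ and that (A1) holds. The boundary map $\HH_0(\cQ)\to\HH_{-1}(\Perf_ZX')$ factors through $\HH_0(V\setminus Z)=\cO(V\setminus Z)$. So it kills $[a]$ when $\bar\tau(a)=0$, which gives (A2). No $\cF_y$ is a proper multiple, because $w$ is primitive.

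The description of $R$ shows that $\nu_*\cO_{X'}=\cO_Y$. The map $\nu$ is not constant, so $R^1\nu_*\cO_{X'}=0$ by \eqref{e:sub} and the theorem on formal functions. By duality, the dualizing complex of $Y$ is $\bR\nu_*\omega_{X'}[1]=\cO_Y[1]$. Since $H^0(\cO_Y)=k$, the scheme $Y$ is a genus one curve.
\end{proof}

\subsection{Kodaira fibers and four concurrent lines}

The assumptions of Subsection \ref{ss:smooth} hold for every polarization on a Kodaira fiber $X\subset\Sigma$. Indeed, let $H_0$ be ample on $\Sigma$. By Zariski's lemma, some rational class $aH_0+\sum b_iC_i$ with $a>0$ has degree $h_i$ on $C_i$ for all $i$. This class is relatively ample, and it becomes ample after adding a class from the base.

They also hold for every polarization on $L_4$. This curve is the intersection of two quadric cones in $\bbP^3$. A general third quadric meets it transversally in eight points. The blow-up $\Sigma$ of these points is a genus one fibration over $\bbP^2$, and the exceptional divisors are sections. Choose one of them, $D_i$, meeting each line $C_i$. For $H_0$ ample and $\epsilon>0$ small, the class $\epsilon H_0+\sum(h_i-\epsilon H_0\cdot C_i)D_i$ is relatively ample and has the required degrees.

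For Kodaira fibers, the proof of the next lemma is the familiar argument with extended Dynkin diagrams; compare \cite{Yo}.

\begin{lem}\label{l:mult}
If $X$ is a Kodaira fiber or $L_4$, then every $\cF_y$ has a stable summand of multiplicity one. If $X$ is a reduced Kodaira fiber, then all multiplicities are one.
\end{lem}

\begin{proof}
If $X$ is a Kodaira fiber, let $\Sigma$ be an elliptic surface with fiber $\widetilde X=X$, and let $g$ be the identity of $\Sigma$. If $X=L_4$, let $\Sigma$ be an elliptic surface with a fiber $\widetilde X$ of type $I_0^*$, and let $g$ contract the double component $C$ of $\widetilde X$. The corresponding fiber of the contracted surface is a reduced genus one curve with four concurrent components, so it is $L_4$.

Write $\cF_y=\bigoplus\cF_i^{\oplus n_i}$, with the $\cF_i$ stable and distinct. The map $\cF_i\to g_*g^*\cF_i$ is injective because $\cF_i$ is pure. It is surjective, as one sees from a local presentation of $\cF_i$, because $R^1g_*$ vanishes on globally generated sheaves. So $\Hom(g^*\cF_i,g^*\cF_j)$ is $k$ for $i=j$ and zero otherwise.

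Put $c_i=c_1(g^*\cF_i)$. Riemann-Roch and Serre duality on $\Sigma$ give $-c_i^2\le2$, and $-c_i\cdot c_j\le0$ for $i\neq j$. Let $\Gamma$ be the lattice of divisors supported on $\widetilde X$, modulo $\bbZ\widetilde X$, with the negative of the intersection form. It is a root lattice, of type $A$ if $\widetilde X$ is reduced. Each class $\bar c_i\in\Gamma$ is zero or a root, and their pairwise products are non-positive.

Suppose first that the $\bar c_i$ are linearly dependent. This is always so for a Kodaira fiber, since then $\sum n_i\bar c_i=0$. A minimal dependent subset is either a single zero vector or an extended Dynkin diagram. It gives a relation $\sum e_i\bar c_i=0$ with integers $e_i\ge0$, one of which is $1$. If $\Gamma$ is of type $A$, every non-zero $e_i$ is $1$. The sheaf $\bigoplus\cF_i^{\oplus e_i}$ has integral rank and slope $\mu$, so its class is a multiple of $w$. By Proposition \ref{p:Y} it is a sum of sheaves $\cF_{y'}$. By Lemma \ref{l:relation}(1) it is $\cF_y^{\oplus j}$ for some $j$. Hence $j=1$ and $n_i=e_i$ for all $i$.

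Suppose now that the $\bar c_i$ are independent. Then $X=L_4$ and $\Gamma=D_4$, and $\sum n_i\bar c_i$ is a non-zero multiple of the root $\bar C$. The $\bar c_i$ are the simple roots of a subsystem of $D_4$. Every subsystem of $D_4$ other than $4A_1$ contains all the roots in its rational span. If this is the case, $\bar C$ is an integral combination of the $\bar c_i$. One of the coefficients is $\pm1$, as for every root in type $A$ or $D_4$. In the case $4A_1$, all four coefficients are $\pm\frac12$. Since $w$ is primitive, the $n_i$ have no common factor. So in both cases some $n_i$ equals $1$.
\end{proof}

\begin{thm}\label{t:curve1}
Let $X$ be a Kodaira fiber or $L_4$, with any polarization. Then $Y=\cM_X(w)$ is a genus one curve, and $\cM_X(mw)\simeq\Sym^mY$ for all $m$.

Let $v$ be the class of any semistable sheaf of slope $\mu$, and let $m$ be as in Theorem \ref{t:criterion}. Then there is a bijective closed immersion $\Sym^mY\to\cM_X(v)$. It is an isomorphism if $X$ is a reduced Kodaira fiber.
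\end{thm}

\begin{proof}
Apply Theorem \ref{t:criterion}, using Proposition \ref{p:Y} and Lemma \ref{l:mult}. If $v=mw$, then $\cN=0$. If $X$ is a reduced Kodaira fiber, then $\cF_y$ is multiplicity free. By the maximality of $m$, one of its summands does not occur in $\cN$.
\end{proof}

\subsection{Relative moduli spaces}

\begin{thm}\label{t:main1}
Let $S\to B$ be a genus one fibration each of whose fibers is a Kodaira fiber or $L_4$. Let $H$ be any relative polarization, and let $r>0$ and $d$ be coprime. For every $m\geq1$, the sheaves of rank $mr$ form an open and closed subscheme $Y_m$ of $\cM_{S/B}(mrh,md)$. The morphism $Y_1\to B$ is a genus one fibration, and direct sum gives an isomorphism
$$\Sym^m_BY_1\simeq Y_m .$$
\end{thm}

\begin{proof}
By Theorem \ref{t:curve1} and Lemma \ref{l:family}, it suffices to show that the locus $Y_1$ is open and closed, and flat over $B$. This can be checked \'etale locally near a point $b$. Put $X=S_b$, and embed $S$ in a projective space $\bbP_B$ by a high power of $H$.

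We first show that the Hilbert scheme of $\bbP$ is smooth at $[X]$. The curve $X$ is a local complete intersection, and its normal bundle fits in an exact sequence
$$T_\bbP|_X\to N_{X/\bbP}\to T^1_X\to0.$$
We have $H^1(T_\bbP|_X)=0$ by the Euler sequence. If $X=L_4$, then $T^1_X$ has finite support. If $X$ is a Kodaira fiber in a surface $\Sigma$, then $T^1_X$ is a proper quotient of $N_{X/\Sigma}\simeq\cO_X$, and \eqref{e:sub} applies. In both cases $H^1(T_X^1)=0$, so $H^1(N_{X/\bbP})=0$.

The general curve near $[X]$ is smooth, since $X$ is smoothable and line bundles on curves are unobstructed. So $S\to B$ is locally the pull-back of a family $S_0\to B_0$, where $B_0$ is smooth and irreducible and the generic fiber is smooth. Let $0\in B_0$ be the image of $b$, and let $\cM\to B_0$ be the corresponding moduli space. After passing to an \'etale neighborhood of $0$, Stein factorization gives an open and closed subscheme $\cY\subset\cM$ whose fiber at $0$ is $\cM_X(w)$.

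The generic fiber of $\cM$ is a smooth curve of genus one. Its closure consists of sheaves of rank $r$, so it lies in $\cY$. Take its flat limit along a discrete valuation of the function field of $B_0$ centered at $0$. This limit is a non-empty closed subscheme $Y'\subset\cM_X(w)$ with $\chi(\cO_{Y'})=0$, so $H^1(\cO_{Y'})\ne0$. Since $\cM_X(w)$ is a genus one curve, \eqref{e:sub} forces $Y'=\cM_X(w)$.

Thus the generic and the special fiber of $\cY$ have the same Hilbert polynomial. As $B_0$ is integral, $\cY$ is flat after shrinking $B_0$. Its fibers are then non-empty and consist of sheaves of rank $r$.

Now pull $\cY$ back to an \'etale neighborhood of $b$. Its fiber at a point $b'$ is a non-empty open and closed subscheme of $\cM_{S_{b'}}(w)$. That scheme is connected by Theorem \ref{t:curve1}. So the pull-back of $\cY$ is the locus $Y_1$.
\end{proof}

\subsection{Cycles of projective lines}

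For the curves studied in \cite{HLST} and \cite{Lo} we can now list all the moduli spaces of pure one-dimensional sheaves.

\begin{cor}\label{c:cycles}
Let $X=E_N$, with its components in cyclic order and with any polarization. Let $n$ be the number of distinct residues modulo $h$ among the integers
$$d(h_1+\dots+h_i),\qquad 1\le i\le N.$$
Then $\cM_X(mw)\simeq\Sym^mE_n$. More generally, every non-empty $\cM_X(v)$ of slope $\mu$ is isomorphic to $\Sym^mE_n$, with $m$ as in Theorem \ref{t:criterion}.
\end{cor}

\begin{proof}
By Theorem \ref{t:curve1} we only have to show that $Y\simeq E_n$. The group $K_0(\Perf X)=\bbZ\oplus\Pic X$ has torsion subgroup $\bbQ/\bbZ$. By Lemma \ref{l:partner} the same holds for $X'$, so $\Pic^0(X')=\bbG_m$. The map $\nu^*$ is injective on Picard groups, so $\Pic^0(Y)=\bbG_m$ and $Y$ is a cycle. It remains to count its components.

Let $\varpi\colon E_{rN}\to E_N$ be the cyclic \'etale cover of degree $r$. Extend the $h_i$ periodically and put $x_i=\mu(h_1+\dots+h_i)$, with $x_0=0$. The points $-x_i$ cut $\bbR/\bbZ$ into $rn$ open arcs of rational length. For $s$ in one of these arcs, let $\cL$ be a line bundle on $E_{rN}$ whose degree on the $i$-th component is
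$$\lfloor s+x_i\rfloor-\lfloor s+x_{i-1}\rfloor .$$
Its total degree is $d$. Its largest subsheaf supported on a proper subchain $I$ has Euler characteristic $\deg(\cL|_I)-1<\mu\sum_{i\in I}h_i$. So $\cL$ is stable for $\varpi^*H$.

Distinct arcs give distinct multidegrees. The deck group permutes the arcs freely, by $s\mapsto s+d/r$. Thus $\varpi^*\varpi_*\cL$ is a sum of $r$ non-isomorphic stable line bundles, which the deck group permutes transitively. It follows that $\varpi_*\cL$ is stable of class $w$.

Choose one arc from each of the $n$ orbits. As $\cL$ varies with the corresponding multidegree, the bundles $\varpi_*\cL$ sweep out an irreducible constructible curve in $Y$. The resulting curves $J_1,\dots,J_n$ are pairwise disjoint, so they are dense in $n$ distinct components of $Y$.

Suppose that $Y$ has a further component $Y_0$, and choose $\cV_j\in J_j\setminus Y_0$. The average over $s\in\bbR/\bbZ$ of the displayed degree is $\mu h_i$. So if the integers $a_j>0$ are proportional to the lengths of the chosen arcs, the bundle $\cG=\bigoplus(\cV_j^*)^{\oplus a_j}$ is of type $\mu$. A stable sheaf of slope $\mu$ other than the $\cV_j$ has no non-zero maps to or from them. By Serre duality it is $\cG$-acyclic. Hence the complete curve $Y_0$ lies in the affine scheme $\cM_X(w)^\cG$, which is impossible.
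\end{proof}

For $d=0$ we get $n=1$. If all the $h_i$ are equal to $1$, as in \cite{Lo}, we get $n=N/\gcd(d,N)$.

\subsection{Five or more concurrent lines}

By the list in Subsection \ref{ss:prelim}, the only reduced genus one curves not covered by Theorem \ref{t:curve1} are the $L_N$ with $N\ge5$. The theorem fails for each of them.

\begin{prop}\label{p:wild}
Let $X=L_N$ with $N\ge5$, let $h_i=1$ for all $i$, and let $(r,d)=(1,2)$. For every $m\ge1$, the stable locus of $\cM_X(mw)$ has dimension at least $(N-4)m^2+1$. In particular $\cM_X(w)$ is not a curve, and for large $m$ the spaces $\cM_X(mw)$ and $\Sym^m\cM_X(w)$ have different dimensions.
\end{prop}

\begin{proof}
Let $V_1,\dots,V_N$ be vector spaces of dimension $m$, and let $U\subset\bigoplus V_i$ be a subspace of dimension $2m$. Let $\cE_U\subset\bigoplus V_i\otimes\cO_{C_i}$ be the subsheaf of sections whose value at the singular point lies in $U$. It has class $mw$ and slope $2/N$. Consider the condition
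\begin{equation}\label{e:star}
\dim\Big(U\cap\bigoplus V_i'\Big)<\frac2N\sum\dim V_i'
\end{equation}
for all collections of subspaces $V_i'\subset V_i$ which are neither all zero nor all equal to $V_i$.

This condition implies that $\cE_U$ is stable. Indeed, let $\cF$ be a non-zero proper subsheaf, and let $V_i'$ be the projection of $H^0(\cF)\subset U$ to $V_i$. Then $\dim V_i'\le r_i(\cF)$ and $\chi(\cF)\le\dim(U\cap\bigoplus V_i')$. If all the $V_i'$ are zero, then $\chi(\cF)\le0$. If $V_i'=V_i$ for all $i$, then $\cF$ has finite colength. In the remaining cases we use \eqref{e:star}. Each time, $\cF$ has slope less than $2/N$.

We claim that a general $U$ satisfies \eqref{e:star}. For $m=1$ this holds because a general plane meets each coordinate hyperplane in a line and meets smaller coordinate subspaces in zero.

For arbitrary $m$, fix the dimensions of the $V_i'$. The subspaces $U$ violating \eqref{e:star} for these dimensions form a closed subset of the Grassmannian, and we must show that it is proper. A direct sum of $m$ general planes is a polystable representation of the quiver $(U\to V_i)_i$, in the sense of \cite{Ki}. Its subrepresentations of the same slope are sums of its stable summands. So it can violate \eqref{e:star} only if all the $V_i'$ have the same dimension $j$, with $0<j<m$. In that case, choosing the $V_i'$, then a $2j$-dimensional subspace of $\bigoplus V_i'$, and then $U$ involves
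$$Nj(m-j)+2(N-2)j^2+2(N-2)m(m-j)=2(N-2)m^2-(N-4)j(m-j)$$
parameters. This is less than the dimension $2(N-2)m^2$ of the Grassmannian, which proves the claim.

For general $U$, the sheaf $V_i\otimes\cO_{C_i}$ is the restriction of $\cE_U$ to $C_i$ modulo torsion. Hence $\cE_U$ determines $U$ up to the group $\prod GL(V_i)/\bbG_m$, which has dimension $Nm^2-1$. The bound follows.
\end{proof}

\end{document}
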